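# Exact key rates and error rates for continuous-wave BBM92 key distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Designing an entanglement-based quantum key distribution link requires accurate predictions of its key rate and error rate. For continuous-wave BBM92, the standard analytical model fails at wide coincidence windows, and discrete event simulation has been shown to be more accurate there. We solve the stochastic model that such simulations sample, including loss, dark counts, arbitrary timing jitter, and the correlated dead times of all eight detectors. The solution is an explicit convergent series, valid at every brightness and window for three rules of identifying coincidences. We also derive closed forms with proven error bounds. For the parameters of a recent experiment, the closed form for two of the rules has a relative error below $6\times10^{-5}$ at every window. By comparison, the four-million-shot simulation of that experiment has about 2% counting noise at its operating point. At a 1 μs window, the standard model overestimates the raw key rate by 4% or 13%, depending on how ambiguous detections are resolved.

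## I. Introduction

Quantum key distribution (QKD) lets two parties establish a secret key whose security rests on quantum mechanics [1]. In the BBM92 protocol, Alice and Bob obtain the key by measuring entangled photon pairs in randomly chosen bases [2]. With a continuous-wave pump, pairs are emitted at random times, so the parties must infer from timestamps which detections belong together.

The standard model of this process is due to Neumann et al. [3], following the pulsed model of Ref. [4], and it remains in use for network design [5]. It adds true and accidental coincidences as separate contributions and treats dead time as an independent loss. Chalupnik et al. [6] found that it departs from their experiment at windows above about 1 μs, and that their discrete event simulator, AQNSim, has a smaller mean squared error. Later work includes further Monte Carlo simulation [7], a model for discrete time bins [8], and a rate-level correction for multiple clicks that leaves dead-time correlations to future work [9].

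The closest exact results we know come from nuclear counting and from matching theory. Cox and Isham solved two counters with non-paralyzable dead time and simultaneous correlated arrivals [10], and Smith extended their formulas [11]. Yu and Fessler treated paralyzable counters [12]. Sentenac et al. computed the size of the greedy matching of two independent streams [13]. BBM92 requires correlated streams, jitter, eight detectors, and competition between clicks to be handled together.

In this paper, we solve that combined problem. We expand the click statistics over the pairs shared by Alice and Bob, using the Fock space representation of Poisson processes [14, 15], and we evaluate every term of the expansion. We then derive closed forms with error bounds and compare them with the standard model and with the sampling error of simulation.

## II. BBM92 Setup and Coincidence Rules

We consider the setup of Ref. [6]. A source emits pairs as a Poisson process of rate $B$, and each party has a passive basis choice and four detectors. An *arrival* is a photon or dark count that would fire a live detector. With link efficiencies $\eta_A,\eta_B$, detector efficiency $\eta_D$, and dark count rates $D_A,D_B$, the arrival rates and the rate of pairs reaching both sides are

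$$
\lambda_A=B\eta_A\eta_D+D_A,\qquad \lambda_B=B\eta_B\eta_D+D_B,\qquad C=B\eta_A\eta_B\eta_D^2. \tag{1}
$$

An *event* is either a *pair*, with one arrival on each side, or a *single*, with one arrival in total. Events form a Poisson process.

We write $a=(i,s)$ for an arrival at Alice's detector $i$ at time $s$, and $b=(j,t)$ for one at Bob. Integrals over such points include a sum over detectors. Pairs have intensity

$$
K(a,b)=c_{ij}\,f(t-s), \tag{2}
$$

where $f$ is the probability density of the relative jitter $\delta=t-s$.

Let $\rho_k$ be the arrival rate at detector $k$, and let $c_k$ be the part due to pairs. We set $\rho=\max_k\rho_k$ and define the heralding efficiency $\eta_h=\max_k c_k/\rho_k\le1$. For identical detectors and a Werner state of visibility $V$, we have $\rho_i=\lambda_A/4$, $\rho_j=\lambda_B/4$, and

$$
c_{ij}=\frac{C}{16}\times\begin{cases}1+V&\text{same basis, equal key bits,}\\ 1-V&\text{same basis, unequal key bits,}\\ 1&\text{different bases.}\end{cases} \tag{3}
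$$

The exact solution does not require this symmetry.

An arrival becomes a *click* unless the same detector has clicked within the preceding dead time $t_d$. Jitter is included in the arrival time, so the dead time runs from the recorded timestamp.

For a coincidence window $t_c=2w$, a *couple* is an Alice click and a Bob click with $|t-s|\le w$. A click can belong to several couples, and the text of Ref. [6] does not specify how this is resolved. We therefore treat three rules.

- The **histogram rule** counts every couple.
- The **isolated rule** keeps a couple only if neither click belongs to another couple.
- The **sequential rule** takes Alice's clicks in time order and gives each the earliest unused Bob click within $w$. This is the usual two-pointer algorithm. It preserves time order and finds the largest possible number of disjoint couples [13, 16].

If $R_{ij}$ is the rate of accepted couples on detectors $i,j$, then

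$$
R_{\rm key,raw}=\sum_{\text{same basis}}R_{ij},\qquad 
\text{QBER}=\frac{1}{R_{\rm key,raw}}\sum_{\substack{\text{same basis,}\\ \text{unequal bits}}}R_{ij}, \tag{4}
$$

where QBER is the quantum bit error rate. With $H$ the binary entropy, Refs. [3, 6] estimate the asymptotic secure key rate as

$$
R_{\rm key,sec}=R_{\rm key,raw}\,[1-2.1\,H(\text{QBER})]. \tag{5}
$$

We use equation 5 only as a figure of merit. A security proof must account separately for the treatment of multiple clicks [1].

## III. Exact Theoretical Model for BBM92 Key Generation

All three rules reduce to one quantity. A *pattern* consists of a finite set $X=X_A\cup X_B$ of prescribed clicks and a bounded veto set $I_k$ of times for each detector. Let $p(X,I)$ be the joint rate density for clicks at $X$ with no other click in the veto sets.

Write $\omega_A,\omega_B$ for the two arrival records. Let $F(\omega_A)=1$ if the record $\omega_A\cup X_A$ produces Alice's part of the pattern, and let $F=0$ otherwise. Define $G(\omega_B)$ likewise.

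The Mecke equation [14] states that an expected sum over tuples of distinct Poisson events equals the integral, against their intensities, of the expectation with those events added. Two prescribed clicks can share an event only if they are on opposite sides. Summing over all partial pairings $\pi$ of $X_A$ with $X_B$ gives

$$
p(X,I)=\sum_\pi\ \prod_{(a,b)\in\pi}K(a,b)\prod_{x\ \rm unpaired}\rho_x\ \ \mathbb E[F_\pi G_\pi], \tag{6}
$$

where $\rho_x$ is the arrival rate at the detector of $x$.

Here $F_\pi$ averages $F$ over the partners that Bob's unpaired clicks may have on Alice's side. With $\Delta_xF(\omega)=F(\omega\cup\{x\})-F(\omega)$,

$$
F_\pi=\prod_{b\in X_B\ \rm unpaired}\Big[1+\frac1{\rho_b}\int dx\,K(x,b)\,\Delta_x\Big]F. \tag{7}
$$

The function $G_\pi$ is defined symmetrically. Both take values in $[0,1]$.

The two records are correlated through their shared pairs. Define the responses $T_nF(x_1,\dots,x_n)=\mathbb E[\Delta_{x_1}\cdots\Delta_{x_n}F]$, with $T_0F=\mathbb EF$. Appendix A shows that

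$$
\mathbb E[F_\pi G_\pi]=\sum_{n=0}^\infty\frac1{n!}\int T_nF_\pi(\mathbf x)\,T_nG_\pi(\mathbf y)\prod_{m=1}^nK(x_m,y_m)\,dx_m\,dy_m. \tag{8}
$$

The series converges absolutely for all parameters. The terms beyond $n=N$ sum in magnitude to at most

$$
\eta_h^{N+1}\sqrt{\operatorname{Var}F_\pi\operatorname{Var}G_\pi}\le\tfrac14\eta_h^{N+1}. \tag{9}
$$

By equation 7, it remains only to find the responses of $F$ and $G$. Each event has at most one arrival per side, so the four streams on one side are independent Poisson processes. Hence $T_nF$ is a product of one factor per detector, each depending only on the points at that detector.

Fix a detector $k$, and let $x,y$ now denote times. Given that the detector is live at $x$, let $\ell(x,y)$ be the probability that it obeys the pattern during $(x,y)$ and is live at $y$. Set $\ell(x,y)=0$ for $y<x$.

Suppose the interval contains $m_0$ prescribed clicks. A history with $m$ further clicks has probability density $\rho_k^m e^{-\rho_k\times\text{live time}}$. Therefore

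$$
\ell(x,y)=\sum_{m\ge0}\rho_k^m\,v_m\,e^{-\rho_k[y-x-(m+m_0)t_d]}. \tag{10}
$$

Here $v_m$ is the volume of the set of ordered click times outside $I_k$ for which all $m+m_0$ dead intervals are disjoint and lie in $(x,y)$. The sum is finite for $t_d>0$.

A stationary detector is live with probability $L_k=1/(1+\rho_kt_d)$. Otherwise its remaining dead time is uniformly distributed. The infinite endpoints are thus given by

$$
\begin{aligned}
\ell(-\infty,y)&=L_k\Big[\ell(x_0,y)+\rho_k\int_0^{t_d}\ell(x_0+u,y)\,du\Big],\\
\ell(x,\infty)&=\ell(x,y_0)+\rho_k\int_0^{t_d}\ell(x,y_0-u)\,du,
\end{aligned} \tag{11}
$$

where $x_0+t_d$ precedes both $y$ and the pattern, and $y_0-t_d$ follows both $x$ and the pattern. The second line sums over the final state, live or dead.

The remaining dead time is a Markov process, from which we delete histories that violate the pattern. An added arrival at $x$ acts on its distribution by a linear map $A_x$, and $\Delta_x$ inserts $A_x-1$. This operator vanishes on every dead state, because a dead detector ignores the arrival.

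On the live state, $A_x$ starts a dead interval with weight $\chi(x)$. Here $\chi(x)=0$ if $x\in I_k$ or a prescribed click lies in $(x,x+t_d]$, and $\chi(x)=1$ otherwise. The evolution therefore factors at each added point. For $x_1<\dots<x_n$, the response of detector $k$ is

$$
\begin{gathered}
\ell(-\infty,x_1)\,\kappa(x_1,x_2)\cdots\kappa(x_{n-1},x_n)\,\kappa(x_n,\infty),\\
\kappa(x,y)=\chi(x)\,\ell(x+t_d,y)-\ell(x,y).
\end{gathered} \tag{12}
$$

A detector with no added points contributes $\ell(-\infty,\infty)$. Equations 6–12 give the exact density of every pattern.

For the histogram and isolated rules, take $X=\{(i,0),(j,\delta)\}$, so that

$$
R_{ij}=\int_{-w}^{w}p(X,I)\,d\delta. \tag{13}
$$

The histogram rule has no veto. The isolated rule has $I_k=[\delta-w,\delta+w]$ on Alice's detectors and $I_k=[-w,w]$ on Bob's.

Under the sequential rule, acceptance can depend on earlier couples. Define a *chain* as a sequence of couples $(s_1,t_1),\dots,(s_n,t_n)$, increasing in both times, such that $s_{m-1}\ge t_m-w$ or $t_{m-1}\ge s_m-w$ for each $m\ge2$. Its veto sets are $\bigcup_m[t_m-w,s_m)$ at Alice and $\bigcup_m[s_m-w,t_m)$ at Bob. Appendix B proves that

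$$
R_{ij}=\sum_{n=1}^\infty\int_{\text{chains of length }n}p(X,I), \tag{14}
$$

where the last couple is on detectors $i,j$ and $s_n=0$. All other times and detectors are integrated over.

If $f$ vanishes outside $[-J,J]$, define

$$
\Lambda=\lambda_A+\lambda_B-C,\quad g=t_c+t_d+2J,\quad \zeta=1-e^{-\Lambda g},\quad \nu=e^{\Lambda g}-1. \tag{15}
$$

Chains longer than $N$ then contribute at most $\Lambda\zeta^N$ in total. Together with equation 4, equations 13 and 14 are our main result.

Some simulators apply jitter after dead time [7]. Independent bounded jitter of this kind requires only a small change. In $v_m$ and $\chi$, replace the indicator that a click lies outside $I_k$ by the probability that its shifted timestamp does. Then convolve $p$ with the jitter in each prescribed time, holding $I$ fixed. The chain tail bound and the bounds of section IV refer to the convention of section II.

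## IV. Closed-Form Key Rates and QBERs

For the histogram and isolated rules, consider a couple $a=(i,s)$, $b=(j,t)$. Define

$$
W_i=\big(I_i\cup[s-t_d,s)\big)\setminus[s,s+t_d],
$$

define $W_j$ likewise, and put $W_k=I_k$ on the other detectors. Let $W_A,W_B$ collect these sets on the two sides.

The couple is certainly accepted if there is no arrival in $W=W_A\cup W_B$. By the Mecke equation and the Poisson probability of an empty set, this occurs with density

$$
p_0=\Big\{K(a,b)+[\rho_i-K(a,W_B)][\rho_j-K(W_A,b)]\Big\}\,
e^{-\sum_k\rho_k|W_k|+K(W_A,W_B)}, \tag{16}
$$

where a set in an argument of $K$ denotes integration over that set. For $\eta_h<1$, Appendix C proves

$$
p_0\le p\le(1+\epsilon)\,p_0,\qquad 
\epsilon=\frac{e^{8\rho t_d}\,[4(\rho t_d)^2+2\eta_h\rho t_d]}{(1-\eta_h)^2}. \tag{17}
$$

This bound does not depend on the window or on the jitter. The raw key rate and QBER computed from $p_0$ are both within a factor $1+\epsilon$ of their exact values.

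At zero dead time, equation 16 is exact. Summed over detectors, the isolated rule then has coincidence density

$$
\big[Cf(\delta)+(\lambda_A-C\eta_r)(\lambda_B-C\eta_r)\big]\,e^{-(\lambda_A+\lambda_B)t_c+C\Theta(\delta)}, \tag{18}
$$

with $\eta_r=\int_{-w}^wf$ and $\Theta(\delta)=\int f(u)\max(t_c-|u+\delta|,0)\,du$.

Equation 18 quantifies both effects to which Ref. [6] attributes the failure of the standard model. The subtraction of $C\eta_r$ prevents true pairs from being counted again as accidentals. The exponential accounts for couples eliminated by additional clicks.

For the sequential rule, assume identical detectors, equation 3, and a window that covers the jitter, $w\ge J$. Put $\alpha=\lambda_A-C$, $\beta=\lambda_B-C$, and $\theta=\alpha-\beta$, and define

$$
\begin{gathered}
\Gamma=\cosh\theta w+(\alpha+\beta)\frac{\sinh\theta w}{\theta},\\
R^*_{\rm coin}=C+\frac{2\alpha\beta\sinh\theta w}{\theta\,\Gamma},\qquad 
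R^*_{\rm true}=\frac C\Gamma\int f(\delta)e^{\theta\delta}d\delta.
\end{gathered} \tag{19}
$$

For balanced links these reduce to $R^*_{\rm coin}=C+\alpha^2t_c/(1+\alpha t_c)$ and $R^*_{\rm true}=C/(1+\alpha t_c)$.

At zero dead time, let $R_{\rm coin}$ be the rate of accepted couples, and let $R_{\rm true}$ be the rate of those whose clicks belong to the same pair. Detector labels are then independent of all times, and labels from different events are independent and uniform. Hence

$$
\begin{gathered}
R^{(0)}_{ij}=\frac{c_{ij}}CR_{\rm true}+\frac{R_{\rm coin}-R_{\rm true}}{16},\\
R_{\rm key,raw}=\frac{R_{\rm coin}}2,\qquad \text{QBER}=\frac12-\frac{VR_{\rm true}}{2R_{\rm coin}}.
\end{gathered} \tag{20}
$$

With $\sigma^2=\int\delta^2f(\delta)\,d\delta$, Appendix D proves

$$
\begin{aligned}
0\le R_{\rm coin}-R^*_{\rm coin}&\le C\lambda_A\lambda_B(w^2+\sigma^2),\\
|R_{\rm true}-R^*_{\rm true}|&\le C^2\big(2\nu^2/\Lambda+\sqrt2\,\sigma\big).
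\end{aligned} \tag{21}
$$

It also proves that restoring the dead time changes each rate by

$$
|R_{ij}-R^{(0)}_{ij}|\le\epsilon_d\,(2c_{ij}+\rho_i\rho_jt_c),\qquad 
\epsilon_d=2\rho(t_d+J)(1+2\eta_h+\nu). \tag{22}
$$

Narrower windows are covered by equation 16. Every isolated couple is accepted by the sequential rule, so each sequential $R_{ij}$ lies between its isolated and histogram values.

## V. Comparing Exact Theory, Standard Theory, and Simulation for BBM92 Key Generation

We use the parameters reported in Ref. [6]: $B=1.5\times10^6$ counts per second (cps), 12 dB loss per link, $\eta_D=0.6$, $D_A=500$ cps, $D_B=1800$ cps, $t_d=45$ ns, and $V=0.94$. The jitter is Gaussian with a full width at half maximum of 1.6 ns. We cut it off at $J=7$ ns, which is more than ten standard deviations.

These values give $\lambda_A=57286$ cps, $\lambda_B=58586$ cps, $C=2149.8$ cps, $\eta_h=0.0375$, and $\rho t_d=6.59\times10^{-4}$. Equation 17 then gives $\epsilon<6\times10^{-5}$.

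Table I compares our results with the standard model. We use the QBER of Ref. [3], which applies the optical error only to true coincidences. The version in Ref. [6] applies it to all coincidences and lies further from the exact values, giving 32.8% at 1 μs.

**Table I.** Raw key rates and QBERs evaluated from the formulas. The ± entries are deterministic bounds from section IV. For the isolated rule, $\epsilon$ is below the displayed precision. Counting noise is estimated as $n^{-1/2}$, where $n$ is the expected number of sifted bits from the $4\times10^6$ emissions simulated in Ref. [6].

| Window $t_c$ | 2 ns | 1 μs | 3 μs |
|---|---|---|---|
| Raw rate, standard model (bit/s) | 925 | 2656 | 5310 |
| Raw rate, isolated rule (bit/s) | 925 | 2351 | 4083 |
| Raw rate, sequential rule (bit/s) | 925.2 ± 0.3 | 2549 ± 8 | 5073 ± 25 |
| QBER, standard model (%) | 3.17 | 31.0 | 40.5 |
| QBER, isolated rule (%) | 3.16 | 30.8 | 41.2 |
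| QBER, sequential rule (%) | 3.16 ± 0.02 | 31.2 ± 0.2 | 41.5 ± 0.3 |
| Counting noise of simulated raw rate | 2.0% | 1.2% | 0.9% |

At the 2 ns operating point, our bounds confirm the standard model. At 1 μs, where Ref. [6] reports the onset of disagreement, it overestimates the raw key rate by 4% for the sequential rule and 13% for the isolated rule. At 3 μs the overestimates are 5% and 30%. No formula that ignores the coincidence rule can therefore be accurate for both rules at these windows.

Every raw-rate bound in the table is smaller than the counting noise of the simulation. Reducing that noise to $6\times10^{-5}$ at the operating point would take more than $4\times10^{11}$ emissions.

At low loss, the corrections also matter at windows used for key generation. Take lossless links, $B=10^8$ cps, $t_c=2$ ns, and no dark counts or dead time. The standard high-loss formula gives a QBER of 11.1%, for which equation 5 yields no key. Equation 18, with $0\le\Theta\le t_c$, bounds the ratio of accidental to true isolated coincidences by 0.059, so the QBER is below 5.7%. Neumann et al. noted that low loss requires a separate correction [3], whereas equation 18 holds at every loss.

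## VI. Conclusions

We have derived exact raw key rates and QBERs for continuous-wave BBM92 with loss, dark counts, jitter, and dead time. These are the values to which a discrete event simulation of the model in section II converges. The wide-window regime that required simulation in Ref. [6] can thus be treated analytically, with no sampling error.

The general solution is a series. The closed forms are accurate away from detector saturation, and the sequential bounds also loosen when a window typically holds several events. Our error bounds concern the model, and we have not reanalyzed the experimental data of Ref. [6]. Agreement with an apparatus remains limited by calibration and by omitted effects such as afterpulsing. Those effects and the repeater networks also studied in Ref. [6] are left to future work.

## Code and Data Availability

No experiments, simulations, or code were used. All numerical values follow from the formulas and parameters given above.

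## Appendix A: Expansion over shared pairs

Equation 8 is a second-quantization identity of the type studied by Surgailis [15]. We prove it from two facts about a Poisson process with $\sigma$-finite intensity $\mu$ (Ref. [14], chapter 18).

1. Every square-integrable $F$ satisfies $\mathbb EF^2=\sum_{n\ge0}\|T_nF\|^2/n!$, with norms in $L^2(\mu^{\otimes n})$.
2. Products $\prod_{x\in\omega}[1+u(x)]$, with $-1<u\le0$ supported on a set of finite measure, span a dense set of such $F$.

The marginals of $K$ are at most $\eta_h$ times the arrival intensities $\mu_A,\mu_B$. By the Cauchy–Schwarz inequality, term $n$ of equation 8 is at most $\eta_h^n\|T_nF\|\|T_nG\|/n!$ in magnitude. A second application to the sum over $n$, together with fact 1, gives absolute convergence and equation 9. It also shows that the series is a continuous bilinear form in $(F,G)$, as is $\mathbb E[FG]$.

For $F=\prod(1+u)$ and $G=\prod(1+v)$, the generating functional of the event process gives

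$$
\mathbb E[FG]=\exp\Big[\int u\,d\mu_A+\int v\,d\mu_B+\int u(x)v(y)K(x,y)\,dx\,dy\Big].
$$

Also $T_nF=e^{\int u\,d\mu_A}\prod_mu(x_m)$, and similarly for $G$, so the series sums to the same exponential. Fact 2 extends the identity to all square-integrable $F,G$.

Two special cases connect it to earlier work. For true pairs under the histogram rule, the $n=0$ term is $c_{ij}f(\delta)L_iL_j$, which is the standard model. Equation 9 bounds the relative correction by $\eta_h\rho t_d$.

For only two counters with pair rate $c$ and no jitter, equation 12 makes the series geometric. The probability that both are live is $L_iL_j/(1-c\int_0^\infty\kappa_i\kappa_j)$, where $\kappa_k$ is the unconstrained kernel as a function of the time difference. Fact 1 with $F^2=F$ gives $\rho_k\int_0^\infty\kappa_k^2=1-L_k$. For equal rates, the probability is therefore $\{(1+\rho t_d)[1+(\rho-c)t_d]\}^{-1}$. This is the equal-rate case of the problem solved by Cox and Isham [10].

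## Appendix B: Chains of sequential coincidences

By ergodicity, arrival-free gaps longer than $\max(w,t_d)$ occur arbitrarily far in both time directions. The clicks and the sequential rule are therefore defined on finite blocks. We show that every accepted couple ends exactly one chain that obeys its vetoes, and that every such chain consists of accepted couples.

Call two successive accepted couples *linked* if they satisfy the chain condition. From any accepted couple, follow links backwards as far as possible. This produces a finite chain.

An Alice click in $[t_m-w,s_m)$ was processed while $t_m$ was unused and within reach, so it was matched to an earlier Bob click. All accepted couples from that one to $(s_m,t_m)$ have Alice times at least $t_m-w$ and Bob times at most $t_m$. They are therefore linked, and the click belongs to the chain. A Bob click in $[s_m-w,t_m)$ must already have been used, and the same argument applies. The chain thus obeys its vetoes.

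Conversely, take a chain that obeys its vetoes, and suppose its first $m-1$ couples are accepted. Any earlier Alice click able to take $t_m$ is a chain member and is matched elsewhere. Any earlier Bob click within reach of $s_m$ is a chain member and is already used. Hence $s_m$ takes $t_m$.

The chain condition and the vetoes exclude an accepted couple between consecutive members. The first couple's vetoes exclude a link to its predecessor. The chain is therefore the one constructed above, which proves equation 14.

For bounded jitter, assign to each event the time of its earliest arrival. These *start times* are Poisson with rate $\Lambda$. Split them into clusters at gaps longer than $g$.

A chain lies within one cluster, and a cluster of $M$ events has at most $M$ accepted couples. At most $\max(M-N,0)$ of these end a chain longer than $N$. That number also counts the events in the cluster whose $N$ preceding gaps are all at most $g$. Such events have rate $\Lambda\zeta^N$.

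## Appendix C: Error bound for the histogram and isolated rules

Let $P_0$ be the exponential factor in equation 16. For each nonempty $W_k$, let $u_k$ be its left endpoint and put $Z_k=W_k\cap[u_k,u_k+t_d]$. Let $Z$ collect these sets.

If the couple is accepted, there is no click in $W$. Any arrival at a time $z\in W_k$ must then be masked by a click at some $z'\in[z-t_d,z)$. This is not a prescribed click, because their dead intervals were removed from $W$. With that interval restored, $W_k$ is an interval containing no other click. Hence

$$
z'<u_k\le z\le z'+t_d. \tag{C1}
$$

Acceptance with an arrival in $W$ therefore requires that $W\setminus Z$ is empty and that some detector has two arrivals satisfying equation C1.

The Poisson process leaves $W\setminus Z$ empty with probability at most $e^{8\rho t_d}P_0$. Conditioned on this, it is Poisson with a smaller intensity. Two arrivals at one detector belong to different events, so the expected number of solutions of equation C1 is at most $(\rho t_d)^2/2$ per detector.

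When $a$ and $b$ belong to different events, equation 7 adds at most one partner on each side, each with probability at most $\eta_h$. A partner takes part in equation C1 only if another arrival lies in a specified interval of length at most $t_d$. This adds at most $2\eta_h\rho t_d$. Thus

$$
p-p_0\le[K(a,b)+\rho_i\rho_j]\,P_0\,e^{8\rho t_d}\,[4(\rho t_d)^2+2\eta_h\rho t_d].
$$

Since $p_0\ge(1-\eta_h)^2[K(a,b)+\rho_i\rho_j]P_0$, equation 17 follows.

## Appendix D: Closed form and error bounds for the sequential rule

**Singles alone.** Set $t_d=0$ and delete all pairs, leaving independent streams of rates $\alpha,\beta$. For equal rates, their matching size is known [13].

At time $s$, let $U\in[0,t_c]$ be the distance beyond $s-w$ to which earlier Alice clicks have searched Bob's record. The unsearched part is still Poisson. Thus $U$ decreases at unit speed until it reaches zero. At each Alice click it jumps by an exponential amount of mean $1/\beta$, with the level capped at $t_c$. Reaching the cap means that no match was found. This is the classical finite dam process.

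Let $U$ have stationary mass $q_0$ at zero and density $\gamma$ elsewhere. The probability that a search crosses level $u$ is

$$
\phi(u)=q_0e^{-\beta u}+\int_0^u\gamma(v)e^{-\beta(u-v)}dv.
$$

Balancing upward and downward crossings gives $\gamma=\alpha\phi$, so $\phi'=\theta\phi$. Normalization then yields $\phi(u)=e^{\theta(u-w)}/\Gamma$.

The singles therefore match at rate $\alpha[1-\phi(t_c)]=R^*_{\rm coin}-C$. An inserted pair with delay $\delta$ is matched to itself exactly when its Alice click's search crosses $w+\delta$. This has probability $e^{\theta\delta}/\Gamma$.

**Coincidence rate.** Restore the pairs one at a time within each cluster. Since $J\le w$, each pair $(s,t)$ raises the maximum matching size by one or two.

If the increase is two, the new maximum matching joins $t$ to another Alice click $s'$ and joins $s$ to another Bob click $t'$. We must have $|s'-t'|>w$, since otherwise joining $s'$ to $t'$ would improve the old maximum. In particular, $s'$ and $t'$ belong to different events.

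The region $|s'-t|\le w$, $|t'-s|\le w$, $|s'-t'|>w$ has area $w^2+\delta^2$. The Mecke equation gives the first line of equation 21.

**Locality.** Insert a tagged couple $(s,t)$, together with any partners of its clicks. List the other events backwards by start time from $\max(s,t)$, stopping at the first stretch of length $g$ with no start time.

The number $M$ listed satisfies $P(M\ge n)=\zeta^n$, so $\mathbb EM=\nu$ and $\mathbb E[M(M-1)]=2\nu^2$. Arrivals from earlier, unlisted events precede all listed and tagged arrivals by more than $w+t_d$.

By Appendix B, acceptance depends only on listed or tagged arrivals up to time $s$ at Alice and up to time $t$ at Bob. We call these arrivals *relevant*.

**True coincidences.** Tag a pair, and compare its acceptance with and without the other pairs. Each listed event is independently a pair with probability $C/\Lambda$. The list therefore contains both pairs and singles with probability at most $2\nu^2C/\Lambda$. If it contains no pairs, the two outcomes agree.

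If the list contains only pairs, the tagged pair is accepted once they are deleted. It is also accepted when they are present, unless one of them has exactly one relevant arrival. Without such a pair, the relevant clicks admit a perfect matching. The sequential rule finds one and preserves order, so it joins $s$ to $t$.

The expected number of pairs with exactly one relevant arrival is at most $C\,\mathbb E|\delta-\delta'|\le\sqrt2\,C\sigma$, for independent delays $\delta,\delta'$. Adding the two probabilities and multiplying by $C$ gives the second line of equation 21.

**Dead time.** Tagged couples on detectors $i,j$ have rate $c_{ij}$ from one event and $\rho_i\rho_jt_c$ from two. Dead time can change acceptance only if two relevant arrivals reach one detector within $t_d$. There are three cases.

1. *One arrival is tagged and one is listed.* Each click of the couple contributes probability at most $\rho t_d$, since only earlier arrivals are relevant. Each of the two possible partners contributes at most $2\eta_h\rho t_d$.
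2. *Both are listed.* Each listed event has at most two arrivals. For an arrival at $x$, events that start earlier can collide with it only in $[x-t_d,x+J]$, and those events are still Poisson. The probability is at most $2\nu\rho(t_d+J)$.
3. *Both are tagged.* The partner of one click precedes the other click on the same detector. Integrated over $\delta$, this has rate at most $c_{ij}(\rho_i+\rho_j)t_d\le\epsilon_dc_{ij}$.

The first two probabilities sum to at most $\epsilon_d$. Multiplying by $c_{ij}+\rho_i\rho_jt_c$ and adding the third case proves equation 22.
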